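# Counting spherical cone metrics in a conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a fixed Riemann surface of genus $g$ with $n$ marked points, the number of spherical metrics with prescribed cone angles of comparable size $R$ is $O(R^{3g-3+n})$. The exponent is optimal for every $(g,n)$. In genus at least two, the count can therefore exceed the Leray–Schauder degree by a factor of order $R^{g-1}$. We also prove a polynomial bound for arbitrary angles, and a bound independent of the conformal structure.

## 1. Introduction

Let $X$ be a compact Riemann surface of genus $g$ with marked points $p_1,\dots,p_n$. Assume $n\ge1$ and
$$d:=3g-3+n\ge1 .$$
For $\alpha\in\mathbb R_{>0}^n$, consider conformal metrics of curvature $1$ with cone angle $2\pi\alpha_j$ at $p_j$. Two are *equivalent* if their developing maps differ by a Möbius transformation. A class is a single metric unless the monodromy is coaxial. Let $N(X,\alpha)$ be the number of classes, and put $|\alpha|=\max\alpha_j$.

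**Previous results.** If all $\alpha_j<1$, there is at most one metric [LT]. This underlies the Teichmüller theory of Mazzeo and Weiss [MW]. For larger angles uniqueness fails, and $N$ measures the fibres of the forgetful map studied in [MP, MZ].

Eremenko proved that $N$ is finite for four points on the sphere [E1]. He conjectured finiteness in general and asked how large $N$ is [E2, Conjecture 1 and Question 1]. Tan [T] recently proved the conjecture, with a uniform bound for fixed angles over compact subsets of moduli space. These results give no rate in $\alpha$.

To my knowledge, quantitative upper bounds for large angles were known only in special cases:

- spheres with at most three non-integer $\alpha_j$ (see [E2, §§7–9]);
- tori with certain integer $\alpha_j$ (for example [CLW, ChL]);
- rectangular tori with one cone point [CZ].

For non-critical angles, Chen and Lin [CL] computed the Leray–Schauder degree, which is a signed count. It is the sum of the coefficients of $x^s$, for $2s<2-2g+\sum(\alpha_j-1)$, in $(1-x)^{2-2g-n}\prod(1-x^{\alpha_j})$. It is therefore $O(|\alpha|^{2g-2+n})$.

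**New results.**

**Theorem 1.** *For every $X$ and $\epsilon>0$ there is $C$ such that*
$$N(X,\alpha)\le C(1+|\alpha|)^{3g-3+n}\qquad\text{whenever }\min_j\alpha_j\ge\epsilon|\alpha| .$$

There is no genericity or non-bubbling assumption. For $n=1$ the theorem covers all angles.

**Theorem 2.** *For every $(g,n)$ there are a nonempty open set $\mathcal U\subset\mathcal M_{g,n}$, a nonempty open cone $\mathcal A\subset\mathbb R^n_{>0}$ and $c>0$ such that*
$$N(X,\alpha)\ge c|\alpha|^{3g-3+n}$$
*for all $X\in\mathcal U$ and all large integer vectors $\alpha\in\mathcal A$ of the following parity: $\alpha_2,\dots,\alpha_n$ are odd, and $\alpha_1$ is even if $g\ge1$ and odd if $g=0$.*

For $g\ge1$ these angles are non-critical. So for $g\ge2$ the degree does not even give the order of magnitude of $N$.

**Theorem 3.** *(a) For every $X$ there is $C$ with $N(X,\alpha)\le C(1+|\alpha|)^{2d}$ for all $\alpha$.*

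*(b) For all $g,n,A$, the number $N(X,\alpha)$ is bounded on $\mathcal M_{g,n}\times(0,A]^n$.*

The constants are not explicit. I do not prove the sharp exponent for angles of very different sizes, nor a bound that is both polynomial in $\alpha$ and uniform in $X$.

**Method.** We complexify the condition of unitary monodromy, as in [B, T], and count zeros by pluripotential theory. For Theorem 1, we show that in logarithmic monodromy coordinates the complex solutions lie near isotropic subspaces of a two-form. The same form is definite on the space of differential equations. This bounds the number of solutions in each small ball, and a Monge–Ampère mass bounds the number of balls.

Several ingredients are borrowed. The coordinates and the two-form come from [FG], and their WKB analysis from [GMN, AB]. Schwarzian estimates in the flat metric are used as in [Du]. The cancellation over tetrahedra in §6 is modelled on [NZ].

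## 2. Preliminaries

### 2.1. The equation

Write $X^\circ=X\setminus\{p_j\}=\mathbb D/\Pi$. Let $\mathcal Q$ be the space of quadratic differentials holomorphic on $X^\circ$ with at most double poles, with a fixed Hermitian norm $\|\cdot\|$. Those with at most simple poles form a subspace $V$ of dimension $d$. Let $\mathcal Q_\alpha$ be the translate of $V$ with leading terms $\frac14\alpha_j^2\,dz^2/z^2$.

Lift $\phi\in\mathcal Q$ to $\mathbb D$ and consider $y''=\phi y$. Solutions are $(-\frac12)$-differentials. A square root of $K_X$ defines a monodromy $\rho_\phi:\Pi\to SL_2(\mathbb C)$, which preserves the Wronskian $y\wedge\tilde y$. Call $\phi$ *unitary* if $\rho_\phi$ is conjugate into $SU(2)$. Developing maps are ratios of solutions, and $N(X,\alpha)$ is the number of unitary $\phi\in\mathcal Q_\alpha$ [E2, §4].

### 2.2. Transport estimates

In a flat coordinate $\xi=\int\sqrt\phi$, write $y=\eta\,(d\xi)^{-1/2}$. Then $\eta''=(1+\sigma)\eta$, where $-2\sigma$ is the Schwarzian of the coordinate of $\mathbb D$ with respect to $\xi$. The vector $\mathbf y=\frac12(\eta+\eta',\eta-\eta')$ satisfies
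$$\mathbf y'=\left[\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\frac\sigma2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]\mathbf y .$$
The norm $|y|_x:=|\mathbf y(x)|$ is independent of branches, and $|y\wedge\tilde y|=2|\det(\mathbf y,\tilde{\mathbf y})|$.

For a path avoiding the zeros of $\phi$, let $P$ be the transport matrix and put $\mathrm{err}=\int|\sigma||d\xi|$. Call the path *monotone* if $\operatorname{Re}d\xi>0$ along it for a continuous branch. Gronwall's inequality gives
$$\|P\|\le\exp\Big(\int|\operatorname{Re}d\xi|+\mathrm{err}\Big).\tag{1}$$
For a monotone path with $Z=\int d\xi$, it also gives
$$\|e^{-Z}P-\operatorname{diag}(1,e^{-2Z})\|\le e^{\mathrm{err}}-1.\tag{2}$$

### 2.3. A counting lemma

We abbreviate plurisubharmonic to psh, and use standard facts on Monge–Ampère operators from [De, Ch. III].

**Lemma 1.** *Let $\mathbb B\subset\mathbb C^m$ be the unit ball, $\Lambda\ge1$, and $F:\mathbb B\to\mathbb C^{m'}$ holomorphic with $|F|\le e^\Lambda$. Suppose a smooth $\psi:\mathbb B\to[0,\frac14]$ satisfies $dd^c\psi\ge2dd^c|z|^2$ on $U=\{|F|<e^{-\Lambda}\}$. Then $F$ has at most $C_m\Lambda^m$ zeros in $\frac14\mathbb B$.*

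*Proof.* The function $f=\psi-|z|^2+\frac14$ is strictly psh on $U$. It is at least $\frac3{16}$ on $\frac14\mathbb B$ and nonpositive for $|z|^2\ge\frac12$. By the maximum principle, no positive-dimensional component of $F^{-1}(0)$ meets $\frac14\mathbb B$.

Put $\varphi=\chi(f)$, where $\chi\ge0$ is smooth, convex and vanishes exactly on $(-\infty,0]$. Then $\varphi$ has compact support and is psh on $U$.

Take a smooth convex $\theta$ with $\theta(x)=\max(x,0)$ for $|x|\ge1$. The smooth psh functions $u_t=\theta(\log|F|+t)-t$ decrease to $\log|F|$. For $t>s:=\Lambda+2$, the difference $u_t-u_s\le0$ is supported in $U$. Hence
$$\int\varphi\,[(dd^cu_t)^m-(dd^cu_s)^m]=\int(u_t-u_s)\,dd^c\varphi\wedge\sum_{i+j=m-1}(dd^cu_t)^i\wedge(dd^cu_s)^j\le0 .$$
Since $|u_s|\le C\Lambda$, the Chern–Levine–Nirenberg inequality gives $\int\varphi(dd^cu_s)^m\le C\Lambda^m$. Near an isolated zero, $(dd^cu_t)^m$ converges to $(dd^c\log|F|)^m$, which has an atom of mass at least one there. ∎

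## 3. Proof of Theorem 3(a)

**Lemma 2.** *Let $q\ne q'$ in $V$ with $\int|q|\ge\int|q'|$. There are $\gamma\in\Pi$ and $A>A'>0$ such that*
$$|\operatorname{tr}\rho_\phi(\gamma)|\ge e^{AM},\qquad|\operatorname{tr}\rho_{\phi'}(\gamma)|\le e^{A'M}$$
*whenever $M$ is large and $(\phi,\phi')/M^2\in\mathcal Q^2$ is close enough to $(q,q')$.*

*Proof.* Put $f=|\operatorname{Re}\sqrt{q'/q}|$. Cauchy–Schwarz gives $\int f|q|<\int|q|$, since equality would force $q'=q$. Apply Birkhoff's theorem and Poincaré recurrence to the horizontal flow of $q$ on its orientation cover. We get a recurrent orbit on which $f$ has time average less than $1$. Closing a long segment inside a flow box gives a closed $q$-monotone curve $\gamma$ with
$$\int_\gamma\operatorname{Re}\sqrt q>\int_\gamma|\operatorname{Re}\sqrt{q'}| .$$
If $q'\ne0$, perturb $\gamma$ off its zeros. Both errors are then $O(1/M)$, and (1), (2) apply. If $q'=0$, use the Gronwall bound $\log|\operatorname{tr}\rho_{\phi'}(\gamma)|\le C_\gamma(1+\|\phi'\|^{1/2})$. ∎

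Put $R=1+|\alpha|$ and choose $\phi_\alpha\in\mathcal Q_\alpha$ of norm $O(R^2)$. If $\phi\in\mathcal Q_\alpha$ and $M\gg R$, then $\phi/M^2$ is close to $V$. Lemma 2 with $q'=0$ and compactness give
$$\|\phi\|\le CR^2\quad\text{for every unitary }\phi\in\mathcal Q_\alpha.\tag{3}$$

Identify $V=\mathbb C^d$. For $z=(z_1,z_2)$ in the unit ball of $\mathbb C^{2d}$, put $\phi=\phi_\alpha+C_1R^2z_1$ and $\phi'=\phi_\alpha+C_1R^2\bar z_2$, with $C_1$ large. By Lemma 2 and compactness, there is a finite set of $\gamma$, independent of $\alpha$, such that the holomorphic map
$$F(z)=\big(\operatorname{tr}\rho_\phi(\gamma)-\overline{\operatorname{tr}\rho_{\phi'}(\gamma)}\big)_\gamma$$
satisfies $|F|\ge1$ wherever $|z_1-\bar z_2|\ge\frac1{10}$. Also $|F|\le e^{CR}$.

Apply Lemma 1 with $\psi$ a smooth truncation of $2|z_1-\bar z_2|^2$. By (3), each unitary $\phi$ gives a zero with $\phi'=\phi$ in $\frac14\mathbb B$. Thus $N\le CR^{2d}$. ∎

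## 4. Wronskians and flat geometry

Sections 4–7 prove Theorem 1. By Theorem 3(a), we may assume that $R:=|\alpha|$ is large. Put $a=\alpha/R$ and $\phi=R^2q$, and call $q$ unitary if $\phi$ is.

By (3), the unitary $q$ lie in a compact subset of $\bigcup_{a\in[\epsilon,1]^n}\mathcal Q_a$. So it suffices to count them near one point $q_*\in\mathcal Q_{a_*}$. Choose $q_a\in\mathcal Q_a$ continuously with $q_{a_*}=q_*$. For a small fixed $\delta_0$, set
$$\mathcal N_s=\{q_a+v:\ |a-a_*|\le\delta_0,\ v\in V,\ \|v\|\le s\delta_0\},\qquad\mathcal N=\mathcal N_1 .$$
We count in $\mathcal N_{1/100}\cap\mathcal Q_a$. Constants $c,C>0$ are independent of $a,q,R$.

### 4.1. Lengths

We use the standard trajectory theory of [S] and [BS, §3]. The metric $|q|$ on $\mathbb D$ is complete and CAT(0). The pseudodistance
$$\tau(x,x')=\inf\int_x^{x'}|\operatorname{Re}\sqrt q|$$
is the distance in the tree dual to the vertical foliation. Flat geodesics and monotone paths realize it.

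Fix a coordinate $z$ at each marked point. Near a cusp $i$ of $\Pi$, let $\xi_i$ be the flat coordinate of $q$ with $\xi_i+\frac{a_i}2\log z\to0$. Define
$$b_i(x)=\tau(x,x')-\operatorname{Re}\xi_i(x'),\qquad \ell_{ij}=\tau(x',x'')-\operatorname{Re}\xi_i(x')-\operatorname{Re}\xi_j(x''),$$
where $x',x''$ are any points far enough into the cusps $i,j$. Then $\ell_{ij}=b_i+b_j$ on any monotone path from $i$ to $j$.

If the chords $ij$ and $kl$ cross, then
$$\ell_{ij}+\ell_{kl}=\max(\ell_{ik}+\ell_{jl},\ \ell_{il}+\ell_{jk}).\tag{4}$$
Here $\le$ is the four-point condition in a tree, and $\ge$ follows by cutting and rejoining crossing paths.

### 4.2. Strips

In a non-vertical direction without saddle connections, the critical trajectories cut the surface into infinite strips. One trajectory from each strip gives a decomposition into ideal polygons, with a $(k+2)$-gon around each zero of order $k$. For a strip $e$, let $w_e$ be its width. Let $\Delta_e$ be the length of the *crossing segment*, which joins the zeros on its two sides.

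**Lemma 3.** *If $\delta_0$ is small, there is an ideal polygon decomposition $\mathcal P$ of $X^\circ$ with the following property. Every $q\in\mathcal N$ with simple zeros has a direction $|\vartheta|\le\pi/4$ without saddle connections whose triangulation $T_q$ refines $\mathcal P$. Moreover $c\Delta_e\le w_e\le C$ for all $e\in T_q$, and $w_e\ge c$ for $e\in\mathcal P$.*

*Proof.* Let $\mathcal P$ come from a direction $|\vartheta_*|<\pi/4$ in which $q_*$ has no saddle connection. Fixed neighbourhoods of the poles trap all trajectories under consideration. So a band of trajectories in each strip persists, with the same ends, for $q\in\mathcal N$ and $\vartheta$ in a fixed interval $I\ni\vartheta_*$.

These bands separate the zeros in $\mathbb D$ into groups of bounded size, one for each polygon. A saddle connection with direction in $I$ must join two zeros of one group. Geodesics are unique, so modulo $\Pi$ there are boundedly many saddle connections within groups. Choose $\vartheta\in I$ at distance at least $c$ from all their directions.

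This gives $w_e\ge c\Delta_e$ for the diagonals. For the sides, the bands give $w_e\ge c$. In both cases $\Delta_e\le C$, because the two zeros lie in equal or adjacent groups. ∎

Let $\mathcal E$ be the finite set of sides and diagonals of $\mathcal P$. Until §8, all triangulations refine $\mathcal P$.

In each strip let $t$ be the signed distance along trajectories from the crossing segment. By Lemma 3, $t$ and the transverse distance are uniformly bi-Lipschitz coordinates. So $|t|$ is a $C$-Lipschitz function on $\mathbb D$ that vanishes at the zeros. The distance $r$ to the zeros therefore satisfies
$$r\ge c\,(|t|+\text{distance to the boundary of the strip}).\tag{5}$$
This inequality is scale invariant. A zero-free flat disc embeds in $\mathbb D$, so the Kraus–Nehari inequality for univalent maps gives, in the metric $|\phi|$,
$$|\sigma|\le3/r^2.\tag{6}$$

### 4.3. Wronskians

A *decoration* of $\rho:\Pi\to SL_2(\mathbb C)$ is a choice, for each $j$, of an eigenvector of a fixed loop around $p_j$, with eigenvalue $-e^{\pi i\alpha_j}$. Translating by fixed elements of $\Pi$ gives a vector $y_i$ at every cusp. For a fixed lift $ij$ of an arc $e$, put $W_e=y_i\wedge y_j$. The eigenvalues have modulus one, so $|W_e|$ does not depend on the lift.

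We decorate $\rho_\phi$ by the Frobenius solutions $\sqrt{2/\alpha_j}\,z^{(1+\alpha_j)/2}(1+O(z))$. Then $W_e$ is holomorphic on $\mathcal Q_\alpha$.

Consider a monotone path from $i$ to $j$ with small error, and apply (2) from both ends. Up to unimodular factors, $\mathbf y_i=e^{Rb_i}((1,0)+O(\mathrm{err}))$ and $\mathbf y_j=e^{Rb_j}((0,1)+O(\mathrm{err}))$. Thus along the path
$$|y_i|_x\asymp e^{Rb_i(x)},\qquad|W_{ij}|\asymp e^{R\ell_{ij}},\qquad h_{ij}:=\frac{4\phi\,y_i^2y_j^2}{W_{ij}^2}=1+O(\mathrm{err}).\tag{7}$$
The function $h_{ij}$ is holomorphic on $\mathbb D$ and depends only on the two lines spanned by $y_i$ and $y_j$.

The next estimate is uniform even when zeros of $q$ collide.

**Lemma 4.** *For large $R$ and every $q\in\mathcal N$, we have $|W_e|\le Ce^{R\ell_e}$ for all $e\in\mathcal E$. There is also a triangulation $T$, called good for $q$, with $|W_e|\ge ce^{R\ell_e}$ for all $e\in T$.*

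*Proof.* Both $W_e$ and $\ell_e$ are continuous (see Lemma 5(a), whose proof is independent). So we may assume that $q$ has simple zeros.

Work in the metric $|\phi|$. Call an edge of $T_q$ *wide* if its strip has width at least a large constant $w$. For large $R$ the edges of $\mathcal P$ are wide. The wide edges therefore cut $\mathbb D$ into polygons with boundedly many vertices. We triangulate one polygon in each $\Pi$-orbit. Label its vertices $1,\dots,m$.

Represent each side by the trajectory at distance $w/2$ from the inner boundary of its strip. At cusp $i$, the two adjacent trajectories are at transverse distance at most $mw$. Beyond $|t|=w$, bend them towards each other with a small fixed slope until they merge.

The resulting paths are monotone. By (5) and (6), their errors are at most $C/w$, with $C$ independent of $w$. Fix $w$ so that (7) holds on them with $|h_{i,i+1}-1|\le\frac14$. The portions between merging points form a Jordan curve $\beta$ of bounded length and bounded error. It surrounds a zero of $\phi$.

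Fix $x\in\beta$ and put $\hat y_i=y_i/|y_i|_x$. Transport along $\beta$ is bounded by (1), so $|y_i|_x\asymp e^{Rb_i(x)}$. For all vertices $i,j$ of the polygon,
$$R\ell_{ij}=Rb_i(x)+Rb_j(x)+O(1).$$
For edges of $T_q$ this holds because their strips pass within bounded distance of $x$. For other pairs it follows from (4). Hence
$$|W_{ij}|e^{-R\ell_{ij}}\asymp|\hat y_i\wedge\hat y_j| .$$
In particular, $|\hat y_i\wedge\hat y_{i+1}|\ge c$ for all $i$.

We claim that also $\max_i|\hat y_i\wedge\hat y_{i+2}|\ge c$. Otherwise every pair of consecutive lines is close to the pair spanned by $y_1,y_2$. Then $|h_{12}-1|\le\frac12$ on all of $\beta$. Since $h_{12}$ vanishes inside $\beta$, this contradicts the maximum principle.

These two inequalities define a compact set of configurations of unit vectors. In each configuration, consecutive vectors are independent and at least three lines occur. Such a configuration has a triangulation in which every edge joins independent vectors (compare [AB]). Indeed, if some line occurs only once, use the fan from that vertex. Otherwise cut off a vertex whose neighbours are independent, and use induction. Compactness makes the lower bound uniform, so we obtain a good $T$.

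For the upper bound, induct on the number of edges of $T$ crossed by $ij$. If $ikl$ is the first triangle crossed, use $W_{ij}W_{kl}=\pm W_{ik}W_{jl}\pm W_{il}W_{jk}$ and (4). ∎

## 5. Variation of the lengths

Near each zero of $q_*$, form the discriminant of the nearby zeros of $q$ in a local coordinate. Let $D(q)$ be the product of these discriminants, scaled so that $|D|\le1/e$ on $\mathcal N$. Put
$$\kappa=-\log|D|\ge1 .$$
By Riemann–Roch, $V$ has no base point in $X^\circ$. By Sard's theorem, $D$ is therefore not identically zero on any $\mathcal Q_a\cap\mathcal N$. Distinct zeros of $q$ are at flat distance at least $e^{-C\kappa}$.

For $v\in V$ put $\|v\|_q^2=\int_X|v|^2/|q|$. On $\mathbb R^T$, with coordinates $x_e$, define
$$\omega_{ijk}=dx_{ij}\wedge dx_{jk}+dx_{jk}\wedge dx_{ki}+dx_{ki}\wedge dx_{ij},\qquad\omega_T=\sum\omega_{ijk},$$
summing over the positively oriented triangles of $T$.

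**Lemma 5.** *The following hold on each $\mathcal Q_a\cap\mathcal N$, for all $e\in\mathcal E$.*

*(a) The function $\ell_e$ is psh and uniformly Hölder continuous.*

*(b) On an open set of full measure, all $\ell_e$ are pluriharmonic. There, with $\dot\ell_e=2\partial\ell_e(v)$, every triangulation $T$ satisfies*
$$|\dot\ell_e|\le C\kappa\|v\|_q,\qquad\|v\|_q^2=-2\,\omega_T(\operatorname{Re}\dot\ell,\operatorname{Im}\dot\ell).\tag{8}$$

*(c) If $q$ and $q+v$ lie in $\mathcal N_{1/10}$, then*
$$|\ell_e(q+v)-\ell_e(q)|\le C\kappa(q)\,\Phi_q(v)^{1/2},\qquad\Phi_q(v):=\int_X\frac{|v|^2}{|q|+|v|}.$$

*Proof.* (a) For Hölder continuity it suffices to treat $\tau(x',x'')$ with fixed endpoints. The $q$-geodesic between them has bounded length and stays in a fixed compact subset of $\mathbb D$. Shortcut it by chords across the Euclidean discs of radius $\delta$ around the zeros. Outside these discs $|q|\ge c\delta^m$, for a fixed $m$. Hence
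$$\tau_{q'}\le\tau_q+C\delta+C\|q-q'\|\delta^{-m}.$$
Optimize in $\delta$ and exchange $q,q'$.

Suppose $D(q)\ne0$. The midline of a strip $e\in T_q$ remains monotone near $q$. So locally $\ell_e=\operatorname{Re}Z_e$, where $Z_e$ is the regularized holomorphic period, and
$$\dot\ell_e=\int_e\frac v{2\sqrt q}.$$
By (4) and induction on crossings, every other $\ell_e$ is locally a maximum of linear combinations of these functions, taken from a fixed finite list. Thus $\ell_e$ is psh off $\{D=0\}$, and hence everywhere by continuity. This also proves the first assertion of (b).

(b) Let $e\in T_q$. By (5) and the mean value inequality, $|v/q|\le C\|v\|_q/(\Delta_e+|t|)$ on the midline for $|t|\le C$. Further out, the midline lies in the cylindrical ends, where $|v/q|\le Ce^{-c|t|}\|v\|_q$. Integrating and using $\Delta_e\ge e^{-C\kappa}$ gives the inequality in (8), first on $T_q$ and then on $\mathcal E$.

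For the identity, first take $T=T_q$. Three critical rays cut each triangle into three regions. On each region, $v/(2\sqrt q)$ has a primitive $G$, unique up to $G\mapsto\pm G+\text{const}$. By Stokes' theorem, the integral of $|v|^2/(4|q|)$ over the region is the signed area enclosed by the $G$-image of its boundary.

Replace each of the three image arcs by its chord. The changes cancel between adjacent regions. Let $z_i$ be the integral along the ray to cusp $i$, with the outward branch of $\sqrt q$. Then $\dot\ell_{ij}=z_i+z_j$, and the straightened region has vertices $0,z_i,-z_j$. Summing,
$$\tfrac14\|v\|_q^2=-\tfrac12\sum_{ijk}\operatorname{Im}(\bar z_iz_j+\bar z_jz_k+\bar z_kz_i)=-\tfrac12\,\omega_T(\operatorname{Re}\dot\ell,\operatorname{Im}\dot\ell).$$

Next, direct expansion gives
$$\omega_{234}-\omega_{134}+\omega_{124}-\omega_{123}=d(S_1-S_2)\wedge d(S_2-S_3),\tag{9}$$
where $S_1=x_{12}+x_{34}$, $S_2=x_{13}+x_{24}$ and $S_3=x_{14}+x_{23}$. Where the $\ell_e$ are pluriharmonic, (4) forces two of these sums to agree locally. So the identity in (8) is preserved by flips, and holds for every $T$.

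(c) We may assume $D(q)\ne0$. Consider $q_s=q+sv$ for complex $|s|<4$. Minkowski's inequality gives
$$\big\|\,\|v\|_{q_s}^2\big\|_{L^{3/2}(|s|<2)}\le\int_X|v|^2\,\big\||q+sv|^{-1}\big\|_{L^{3/2}(|s|<2)}\le C\Phi_q(v).$$
The function $\kappa(q_s)$ is positive and superharmonic. By the weak Harnack inequality in the plane, its $L^{15}(|s|<2)$ norm is at most $C\kappa(q)$.

Off finitely many points, $\ell_e(q_s)$ is locally a maximum of harmonic functions obeying the bound in (8). Its gradient therefore has $L^{5/2}$ norm at most $C\kappa(q)\Phi_q(v)^{1/2}$. Morrey's inequality finishes the proof. ∎

## 6. Algebraic constraints

Consider triples $(\rho,y,\tilde y)$, where $y$ is a decoration and $\tilde y$ is a decoration with the inverse eigenvalues. Require $y_i\wedge\tilde y_i\ne0$ at each cusp. Let $\Gamma_\alpha\subset\mathbb C^{\mathcal E}\times\mathbb C^{\mathcal E}$ be the closure of the set of resulting pairs $(W,\tilde W)$.

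This is an algebraic set. The equations and the map defining it have degrees independent of $\alpha$. By Bézout's theorem, the sum of the degrees of its components is bounded.

If $\rho$ takes values in $SU(2)$, we may take $\tilde y=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\bar y$. Hence
$$(W(\phi),\overline{W(\phi)})\in\Gamma_\alpha\quad\text{for unitary }\phi.\tag{10}$$

**Lemma 6.** *Fix triangulations $T,T'$. The following hold with $C$ and the subspaces independent of $\alpha$, whenever the logarithms are finite.*

*(a) For a decorated unitary representation, $(\log|W_e|)_{e\in T}$ lies within $C$ of one of finitely many $\omega_T$-isotropic subspaces of $\mathbb R^T$.*

*(b) For $(W,\tilde W)\in\Gamma_\alpha$, the point $((\log|W_e|)_{T},(\log|\tilde W_e|)_{T'})$ lies within $C$ of one of finitely many subspaces isotropic for $\omega_T\oplus(-\omega_{T'})$.*

*Proof.* Let $\mathcal V$ be a $\Pi$-set, and use real alternating chains on $\mathcal V$ modulo $\Pi$. The rule $[ijk]\mapsto\omega_{ijk}$ assigns to each 2-chain a two-form on the space of symmetric invariant functions $x_{ij}$.

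Suppose the 2-chain bounds a finite 3-chain. Suppose also that, on each tetrahedron of this 3-chain, two of the sums $S_1,S_2,S_3$ agree up to $O(1)$. Then $x$ is within $O(1)$ of the subspace where these equalities are exact. There are finitely many such subspaces, and each is isotropic by (9). We check these two hypotheses in each case.

(a) Take the cusps together with a fixed vertex $o$. The cycle $[T]$ bounds its cone from $o$. Put $x_{ij}=\log|y_i\wedge y_j|$ and $x_{oi}=\log|y_i|$, using the invariant norm. The identity $W_{jk}y_i+W_{ki}y_j+W_{ij}y_k=0$ shows that the two largest sums differ by at most $\log2$.

(b) By continuity we may assume that the point comes from a triple. Take two copies of the cusps, carrying $y$ and $\tilde y$. The cycle $[T]$ in the first copy is homologous to $[T']$ in the second, by flips followed by the prism homotopy.

At a vertex $i$ of either copy, write $Y_i$ for its vector and $Y_i^*$ for the vector of its twin. For $\delta>0$ put
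$$x_{ij}=\log\max_{|s_i|,|s_j|\le\delta}|(Y_i+s_iY_i^*)\wedge(Y_j+s_jY_j^*)| .$$
These numbers are finite and invariant. For polynomials of bounded degree on a polydisc, the supremum of a product is comparable to the product of the suprema. So for any four vertices, one choice of the $s_i$ attains all six maxima up to an absolute constant. The Plücker relation then shows that the two largest sums differ by $O(1)$. Project to the coordinates in $T,T'$ and let $\delta\to0$. ∎

**Lemma 7.** *Given $m,b,\delta$, there are $b',c>0$ with the following property. Let $\Gamma\subset\mathbb C^m$ be algebraic, with the degrees of its components summing to at most $b$. If $|x|\le1/\delta$ and $\operatorname{dist}(x,\Gamma)\ge\delta$, then some polynomial $P$ of degree at most $b'$ and coefficient norm $1$ vanishes on $\Gamma$ and has $|P(x)|\ge c$.*

*Proof.* By taking products, we may assume that $\Gamma$ is irreducible, of dimension $k$. For an effective projective $k$-cycle with normalized Chow form $\mathrm{Ch}$, consider the polynomials $\mathrm{Ch}(S_0\hat x,\dots,S_k\hat x)$, where $\hat x=(1,x)$ and the $S_i$ are skew matrices of norm at most one. They have bounded degree, and their common zero set is the affine part of the support. The Chow variety is compact and supports vary continuously, which gives the uniform bound. ∎

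## 7. Proof of Theorem 1

### 7.1. Psh functions from isotropic subspaces

Let $L=\{f_1=\dots=f_p=0\}\subset\mathbb R^T$ be isotropic. Write each linear form as $f_\nu=f_\nu^+-f_\nu^-$, where $f_\nu^\pm$ have nonnegative coefficients. The function
$$G_L=\sum_\nu\Big(f_\nu^++f_\nu^-+\sqrt{1+f_\nu^2}\Big)$$
is convex, Lipschitz and nondecreasing in each variable. So $G_L(R\ell)$ is psh.

By isotropy and (8), almost everywhere
$$\|v\|_q^2\le C|\dot\ell|\max_\nu|f_\nu(\dot\ell)|\le C\kappa\|v\|_q\max_\nu|f_\nu(\dot\ell)| .$$
Hence the Levi form of $G_L(R\ell)$ in the direction $v$ is almost everywhere at least
$$\frac{cR^2\|v\|_q^2}{\kappa^2\,(1+\operatorname{dist}(R\ell,L))^3}.\tag{11}$$

The same holds on $\mathcal Q_a\times\overline{\mathcal Q_a}$ for the subspaces of Lemma 6(b), with $\|v\|_q^2+\|v'\|_{q'}^2$ and $\kappa(q)+\kappa(q')$. Conjugating the second factor reverses the sign in (8), which cancels the sign in $\omega_T\oplus(-\omega_{T'})$.

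### 7.2. Adapted balls

On $\mathcal Q_a$ use the metric
$$\mathcal H(q,q')=\Big(\int_X\min_\pm|\sqrt q\pm\sqrt{q'}|^2\Big)^{1/2}.$$
Then $\mathcal H(q,q+v)^2\asymp\Phi_q(v)$. The function $\Phi_q$ is convex and invariant under phases, and $s\Phi_q(v)\le\Phi_q(sv)\le s^2\Phi_q(v)$ for $s\ge1$.

By John's theorem, choose a Hermitian norm $\|\cdot\|_{q,r}$ comparable to the norm with unit ball $\{\Phi_q\le r^2\}$. Then:

1. $\|v\|_{q,r}=O(1)$ if and only if $\mathcal H(q,q+v)=O(r)$.
2. $\|\cdot\|_{q,r}\asymp\|\cdot\|_{q',r}$ if $\mathcal H(q,q')=O(r)$, by item 1 and the triangle inequality.
3. $\|v\|_q\ge cr\|v\|_{q,r}$, since $\|v\|_q^2\ge\Phi_q(v)$.
4. $cK\|v\|_{q,Kr}\le\|v\|_{q,r}\le CK^2\|v\|_{q,Kr}$ for $K\ge1$, and $\|v\|_{q,1}\asymp\|v\|$.

We also need a bound on averages. If $f>0$ and $-f$ is psh on $10\mathbb B$, then for $z\in\mathbb B$ and $s\le1$,
$$\operatorname{mean}_{B(z,s)}f\le C\log(2/s)\inf_{\mathbb B}f.\tag{12}$$
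Indeed, the mean is concave in $\log s$ and positive at $s=8$. At $s=4$ it is at most $Cf(z_0)$ for every $z_0\in\mathbb B$, because $B(z,4)\subset B(z_0,6)$.

### 7.3. The local count

Let $q_0\in\mathcal N_{1/100}\cap\mathcal Q_a$. Let $B(q_0)$ be the open $\mathcal H$-ball of radius $1/R$ about it, and put $k=\inf_{B(q_0)}\kappa$. This ball contains a Euclidean ball of radius $cR^{-2}$. So (12) gives $k\le C\log R$.

**Lemma 8.** *At most $Ck^{16d}$ unitary points lie within $\mathcal H$-distance $2/R$ of $q_0$.*

*Proof.* Put $K=K_0k^7$ and $\Lambda=kK$, with $K_0$ a large constant. Identify $V$ with $\mathbb C^d$ using $\|\cdot\|_{q_0,K/R}$. Write $q=q_0+z_1$ and $q'=q_0+\bar z_2$.

For large $R$, these points lie in $\mathcal N_{1/10}$ when $z\in10\mathbb B\subset\mathbb C^{2d}$. By Lemma 5(c), $R\ell(q)$ and $R\ell(q')$ vary by at most $C\Lambda$ on this ball. By item 4, the points to be counted, taken with $q'=q$, lie in $\frac14\mathbb B$.

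*The equations.* Let $I$ be the space of polynomials of degree at most $b'$ vanishing on $\Gamma_\alpha$, with $b'$ from Lemma 7. Let $\|P\|_z$ be the Euclidean coefficient norm of $P$ in the rescaled variables
$$W_ee^{-R\ell_e(q)},\qquad\tilde W_ee^{-R\ell_e(q')}.$$
These norms agree with $\|P\|_0$ up to a factor $e^{C\Lambda}$. Take a basis $P_\nu$ of $I$ orthonormal for $\|\cdot\|_0$, and set
$$F(z)=\Big(P_\nu\big(W(R^2q),\overline{W(R^2q')}\big)\Big)_\nu .$$
This map is holomorphic. It vanishes at the points to be counted by (10), and $|F|\le e^{C\Lambda}$ by Lemma 4.

Suppose $|F(z)|<e^{-C_1\Lambda}$ with $C_1$ large. Then every $P\in I$ has value at most $e^{(C-C_1)\Lambda}\|P\|_z$ in modulus at the corresponding point. By Lemma 7, this point is within any prescribed small distance of $\Gamma_\alpha$ in the rescaled variables.

Choose $T,T'$ good for $q,q'$. The corresponding rescaled coordinates are bounded away from zero. So Lemma 6(b) gives an isotropic $L$ with
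$$\operatorname{dist}\big((R\ell_T(q),R\ell_{T'}(q')),L\big)\le C.\tag{13}$$

*The function $\psi$.* Let $\Psi$ be the sum of the functions $G_L(R\ell_T(q),R\ell_{T'}(q'))$ over all $T,T',L$ in Lemma 6(b). It is psh and has oscillation at most $C\Lambda$. Mollify it at radius $K^{-2}$.

Let $z\in\mathbb B$ satisfy (13). By (12), the mean of $\kappa(q)+\kappa(q')$ on $B(z,K^{-2})$ is at most $\lambda:=Ck\log K$. By items 1, 2 and 4, both projections of this ball have $\mathcal H$-diameter $O(1/R)$. By Lemma 5(c), the distance in (13) is therefore at most $C\lambda$ throughout the ball.

Now (11), items 2 and 3, and Jensen's inequality show that the mollified function has Levi form at least $cK^2\lambda^{-5}$ at $z$. Subtract its infimum and divide by $C\Lambda$. We obtain $\psi$ with values in $[0,\frac14]$ whose Levi form on $\{|F|<e^{-C_1\Lambda}\}$ is at least
$$\frac{cK}{k^6\log^5K}.$$
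Here $c$ is independent of $K_0$, so this exceeds $2$ when $K_0$ is large. Lemma 1 gives the bound $C\Lambda^{2d}\le C'k^{16d}$. ∎

### 7.4. Summation

Let $u=\sum G_L(R\ell_T)$, summed over all $T,L$ in Lemma 6(a). Let $q_0$ be unitary. By Lemmas 4 and 6(a), some $R\ell_T(q_0)$ is within $C$ of some $L$. By Lemma 5(c), this distance is at most $Ck$ on $B(q_0)$.

The ball $B(q_0)$ contains a $\|\cdot\|_{q_0,1/R}$-ball of fixed radius. In that norm, (11) bounds the Levi form of $u$ below by $c\kappa^{-2}k^{-3}$. Since $\kappa\ge k$ there,
$$\int_{B(q_0)}\kappa^{21d}(dd^cu)^d\ge ck^{16d}.$$
Choose a maximal $2/R$-separated set of unitary points in $\mathcal N_{1/100}\cap\mathcal Q_a$. Their balls $B(q_0)$ are disjoint. By Lemma 8,
$$\#\{\text{unitary }q\in\mathcal N_{1/100}\cap\mathcal Q_a\}\le CR^d\int_{\mathcal N_{1/10}\cap\mathcal Q_a}\kappa^{21d}\,\big(dd^c(u/R)\big)^d.\tag{14}$$

We now use a theorem of Dinh, Nguyên and Sibony [DNS, Cor. 1.2]. Let $f$ be a Hölder continuous psh function on a domain in $\mathbb C^d$, let $E$ be a compact subset, and let $\mathcal F$ be an $L^1_{\rm loc}$-compact family of psh functions. Then there is $c>0$ with
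$$\sup_{\varphi\in\mathcal F}\int_Ee^{-c\varphi}(dd^cf)^d<\infty .$$

Identify $\mathcal Q_a$ with $V$ using $q_a$. The functions $-\kappa(q_a+\cdot)$ form a compact family. By Lemma 5(a), the functions $u/R$ are uniformly bounded and uniformly Hölder.

Suppose the integrals in (14) were unbounded. Choose $(R_\nu,a_\nu)$ making them at least $\nu^{2d+1}$. Then $f=\sum\nu^{-2}u_\nu/R_\nu$ is Hölder and psh, and $(dd^cf)^d\ge\nu^{-2d}(dd^c(u_\nu/R_\nu))^d$. This contradicts the quoted theorem. So (14) is $O(R^d)$, and Theorem 1 follows. ∎

## 8. Proof of Theorem 2

For the stated parities, all peripheral eigenvalues equal $1$, except that the first equals $-1$ when $g\ge1$.

**Lemma 9.** *There are an ideal triangulation $T$, a subspace $L\subset\mathbb R^T$ of dimension $d+n$, and a nonempty open convex cone $L^+\subset L$ with the following properties. The cone is invariant under $x_{ij}\mapsto x_{ij}+c_i+c_j$. There is a continuous family of decorated unitary representations, parametrized by those $\zeta\in L\otimes\mathbb C$ with $\operatorname{Re}\zeta$ far inside $L^+$, whose Wronskians satisfy*
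$$W'_e(\zeta)=(c_e+o(1))\,e^{\zeta_e},\qquad c_e\ne0,$$
*uniformly as $\operatorname{dist}(\operatorname{Re}\zeta,L\setminus L^+)\to\infty$.*

*Proof.* For $(g,n)=(0,3)$, take the trivial representation. Its three Wronskians can be prescribed freely.

*Adding a puncture.* Insert it in a triangle $123$, with trivial monodromy and vector $y_0=sy_1+ty_2$. Then $W_{01}$ and $W_{02}$ are two new free parameters. In the range $|W_{01}W_{23}|\ll|W_{02}W_{13}|$ we have $W_{03}\sim W_{02}W_{13}/W_{12}$. Both $\dim L$ and $d+n$ increase by two.

*The case $g\ge1$, $n=1$.* Use standard generators $A_k,B_k$, and put
$$A_k'=B_kA_kB_k^{-1},\qquad C_k=A_kA_k'^{-1},\qquad E_k=C_k\cdots C_g .$$
Triangulate the $k$-th handle by the triangles with sides $(A_k,B_k,B_kA_k)$, $(A_k',B_k,B_kA_k)$ and $(A_k,A_k',C_k)$. Add the triangles $(C_k,E_{k+1},E_k)$ for $2\le k<g$. Here $C_1$ and $E_2^{-1}$ are the same edge. For $g=1$, only the first two triangles occur, and $E_2=1$.

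We construct matrices in $SU(2)$, denoted by the same letters, with $C_1\cdots C_g=-1$. For the decoration $(1,0)$, the Wronskian of an edge $G$ is $\pm b(G)$, where $b$ denotes the lower left entry. Put
$$U_z=\frac1{\sqrt{1+|z|^2}}\begin{pmatrix}1&-\bar z\\z&1\end{pmatrix},\qquad H_t=\operatorname{diag}(e^{it},e^{-it}).$$
Take nonzero complex parameters $w_1$ and $u_k,v_k,w_k$ for $k\ge2$, with
$$1\gg|u_k|\gg|v_k|\gg|w_k|,\qquad1\gg|w_1|\gg|v_2|\gg\dots\gg|v_g| .$$

For $k\ge2$, set $\delta=|v_k/u_k|$, $z=w_k/\delta$, $z'=v_k/\delta$ and $e^{it}=u_k/z'$. Define
$$A_k=U_zH_\delta U_z^{-1},\qquad B_k=U_{z'}H_tU_z^{-1}.$$
Then $A_k'=U_{z'}H_\delta U_{z'}^{-1}$ and $E_k\to1$. Multiplying out,
$$b(B_k)\sim b(B_kA_k)\sim u_k,\qquad b(A_k)\sim2iw_k,\qquad b(A_k')\sim-b(C_k)\sim-b(E_k)\sim2iv_k .$$

Next choose $A_1$ near $H_{\pi/2}$ with $b(A_1)=w_1$ and $\operatorname{tr}A_1=-\operatorname{tr}(E_2A_1)$. The implicit function theorem applies to the phase $t$ of the diagonal entry, since the limiting equation is $4\cos t=0$. Choose $B_1$ continuously near $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ conjugating $A_1$ to $-E_2A_1$. Then $C_1E_2=-1$, and
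$$b(A_1')\sim-w_1,\qquad b(B_1)\to1,\qquad b(B_1A_1)\to i .$$
Together with the scale of the decoration, this gives $3g-1=d+1$ independent logarithmic parameters. ∎

By Lemma 6(a), whose proof applies to any triangulation, the points far inside $L^+$ lie within bounded distance of finitely many isotropic subspaces. Hence $L$ is isotropic.

*Construction of a surface.* Fix $x\in L^+$. For each edge $ij$, take a horizontal strip of width one with differential $d\xi^2$. Give it heights $h_i=\operatorname{Re}\xi$ and $h_j=-x_{ij}-\operatorname{Re}\xi$, increasing towards its two ends.

In each triangle, the three equations $h_i+h_j=-x_{ij}$ have a unique solution. It marks a point on each of the three adjacent boundary lines. Identify these points and glue the half-lines in pairs by matching heights.

We obtain a pointed surface $X_*$ and $q_*\in\mathcal Q_{a_*}$ with simple zeros and horizontal triangulation $T$. Each $h_i$ differs from $\operatorname{Re}\xi_i$ by a constant, so $x_*:=\ell_T(q_*)$ lies in $L^+$.

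*Matching the monodromy.* For $(X,q)$ near $(X_*,q_*)$, the edges remain monotone. Their errors for $R^2q$ are $O(1/R)$. By (7), $\log|W_e|-R\operatorname{Re}Z_e$ is bounded. By the Borel–Carathéodory inequality, a suitable branch satisfies $\log W_e=RZ_e+O(1)$ on a smaller neighbourhood. Thus near $(q_*,x_*)$ the continuous map
$$\Theta_R(q,\zeta)=R^{-1}\big(\log W(R^2q)-\log W'(R\zeta)\big)$$
is within $O(1/R)$ of
$$\Theta:\mathcal Q_a\times(L\otimes\mathbb C)\to\mathbb C^T,\qquad\Theta(q,\zeta)=Z(q)-\zeta .$$

Both sides have dimension $2d+n$. The differential of $\Theta$ is invertible: if $\dot Z(v)\in L\otimes\mathbb C$, then isotropy and (8) give $v=0$. Also $\Theta(q_*,x_*)$ is purely imaginary. By Brouwer degree, the image of $\Theta_R$ contains a fixed ball around this point, for all $(X,a)$ near $(X_*,a_*)$ and all large $R$. That ball contains at least $cR^{2d+n}$ points of $\frac{2\pi i}R\mathbb Z^T$.

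At a preimage of such a point, $W_e(R^2q)=W_e'(R\zeta)$ for every $e\in T$. The peripheral eigenvalues agree, so the Wronskians agree on all lifted edges. Passing from triangle to triangle, a single element of $SL_2(\mathbb C)$ carries one decoration to the other. It conjugates the two representations. So $R^2q$ is unitary.

For a fixed $q$, the values of $\Theta_R$ lie within $O(1/R)$ of a translate of $L\otimes\mathbb C$. So one $q$ accounts for only $O(R^{d+n})$ lattice points. There are therefore at least $cR^d$ distinct unitary $q$. ∎

## 9. Proof of Theorem 3(b)

Since $\overline{\mathcal M}_{g,n}$ is compact, it suffices to treat a Kuranishi family of stable pointed curves over a small polydisc, restricted to a smaller closed polydisc. Near a node the family is $x_1x_2=t$.

Use the local projective coordinates $\log x_1$ at nodes and $\log z$ at marked points. Let $\omega$ be the relative dualizing sheaf and $P$ the marked divisor. By stability, $H^1(\omega^2(P))=0$ over the polydisc. So the local projective connections can be corrected to a global holomorphic family.

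Adding sections $\phi$ of $\omega^2(2P)$ parametrizes all our equations by points $\lambda=(s,\phi)$ of a trivial vector bundle. Let $\mathcal Z$ be the set of $\lambda$ with smooth fibre, unitary monodromy, and angles in $(0,A]^n$.

**Step 1: $\mathcal Z$ is bounded.** Otherwise there are $s_\nu\to s$ and $M_\nu\to\infty$ with $\phi_\nu/M_\nu^2\to q\ne0$. Choose a coordinate disc $\{|z|<1\}$ in the limit fibre whose closure avoids nodes, marked points and zeros of $q$. On the corresponding discs in nearby fibres, the equation is $y''=Q_\nu y$ with $\inf|Q_\nu|\to\infty$. The spherical metric is $4|dz|^2/|Y|^4$ for a basis of solutions $Y$.

Let $u$ be the logarithm of the ratio of the spherical metric to the complete hyperbolic metric of the punctured fibre. By Gauss–Bonnet, the measure $\Delta u$ has total variation at most $C(g,n,A)$.

Let $m$ be the median of $u$ on the disc. Testing against the truncation of $u-m$ at levels $\pm h$ shows that this truncation has Dirichlet energy at most $Ch$. The $L^4$ Sobolev–Poincaré inequality on the disc then gives $\operatorname{area}\{|u-m|>h\}\le C/h^2$. So $u-m$ is bounded in $L^1$ on the disc.

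The hyperbolic metrics converge there. Thus the subharmonic function $\log|Y|$ is bounded in $L^1$ after subtracting a constant. It follows that
$$\max_{|z|\le1/2}|Y|\le C\max_{|z|\le1/4}|Y| .$$
At a point realizing the second maximum, Cauchy's estimate gives $|Q_\nu||Y|=|Y''|\le C|Y|$. This is a contradiction.

**Step 2: $\mathcal Z$ is definable in $\mathbb R_{\mathrm{an},\exp}$.** By Step 1, it suffices to work near a point $\lambda_0$ of its closure. At a node of the corresponding fibre, write the equation as a system
$$\mathcal DY=\mathsf A(x_1,x_2,\lambda)Y,\qquad\mathcal D=x_1\partial_{x_1}-x_2\partial_{x_2},$$
with $\mathsf A$ holomorphic. Let $\Sigma=\operatorname{diag}(\sigma_1,\sigma_2)$ be the semisimple part of $\mathsf A_0=\mathsf A(0,0,\lambda_0)$. The $\sigma_i$ are real, because the monodromy around the node is a limit of unitarizable matrices.

Use the Banach algebra of matrix power series with absolutely summable coefficients. After rescaling the coordinates, $\mathsf A$ is close to $\mathsf A_0$ in this algebra. Let $\mathcal K$ be the closed span of the monomials $x_1^kx_2^lE_{ij}$ with $k-l=\sigma_i-\sigma_j$. Let $\mathcal I$ be the closed span of the other monomials.

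On $\mathcal I$ we have $|k-l-\sigma_i+\sigma_j|\asymp1+|k-l|$. So $\mathcal D-\operatorname{ad}\mathsf A_0$ is an isomorphism onto $\mathcal I$ from its domain in $\mathcal I$, with the graph norm. The inverse function theorem gives a gauge transformation $1+G$, with $G\in\mathcal I$ holomorphic in $\lambda$, that takes $\mathsf A$ to $\Sigma+\mathsf N$ with $\mathsf N\in\mathcal K$.

The matrix $M=x_1^{-\Sigma}\mathsf Nx_1^\Sigma$ is a power series in $x_1x_2=t$. It is therefore a holomorphic function of $\lambda$ alone, and a fundamental solution is
$$Y=(1+G)\,x_1^\Sigma x_1^M .$$
The monodromy around the neck is the commuting product $e^{2\pi i\Sigma}e^{2\pi iM}$. So $M$ has real eigenvalues at points of $\mathcal Z$.

Restrict to the definable set where this holds and $t\ne0$, and take $\arg t\in[0,2\pi)$. Then $t^\Sigma$ and $t^M$ are definable, using the real exponential for $|t|$ and restricted analytic functions for $\arg t$. Hence transport across each neck is definable. Transport along fixed paths outside the necks is holomorphic in $\lambda$. Unitarizability is a semialgebraic condition on finitely many such matrices, and each $\alpha_j^2$ is holomorphic in $\lambda$. This proves Step 2.

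The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal, so a definable map with finite fibres has fibres of bounded cardinality [DM]. The map $\lambda\mapsto(s,\alpha)$ on $\mathcal Z$ has finite fibres by Theorem 3(a). ∎
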